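\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{exam}[thm]{Example}

\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\Coh}{\mathbf{Coh}}
\newcommand{\Sing}{\mathbf{Sing}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Kinv}{K^{\mathrm{inv}}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\sA}{\mathcal{A}}
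\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\tL}{\widetilde{\Lambda}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\colim}{colim}

\title{On wild quotient stacks and the cyclotomic trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let an arbitrary finite group $G$ act on a complete intersection $X$ over a perfect field of characteristic $p$. We prove that the cyclotomic trace of the $\infty$-category of perfect complexes on $[X/G]$ is a $p$-adic equivalence in high degrees, and that the $K$-theory of $[X/G]$ is bounded below. In particular, the Dundas--Goodwillie--McCarthy theorem holds in a range for stacks with wild stabilizers, where weight structures and their generalizations are unavailable. The proof has two parts: (1) we prove the same statements for noncommutative algebras which are finite over their center, and (2) we reduce to such algebras by means of a torsion-free crystallographic group with quotient $G$.
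\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Trace methods reach algebraic stacks through an equivariant form of the Dundas--Goodwillie--McCarthy (DGM) theorem \cite{DGM}. For a group scheme $G$ acting on $X$ and a localizing invariant $E$, write $E^G(X)=E(\Perf_{[X/G]})$.

\begin{thm}[Elmanto--Sosnilo \cite{ES}]\label{thm:ES}
Let $G$ be an embeddable linearly reductive group scheme over $k$. Let $R\to S$ be an equivariant map of connective $\mathbb{E}_\infty$-$k$-algebras which is surjective on $\pi_0$ with nilpotent kernel. Then the square
\[
\begin{tikzcd}
K^G(R)\ar{r}\ar{d}&\TC^G(R)\ar{d}\\
K^G(S)\ar{r}&\TC^G(S)
\end{tikzcd}
\]
is cartesian.
\end{thm}

In characteristic $p$, where $\TC$ is most useful, the hypothesis on $G$ is severe: it excludes every finite group of order divisible by $p$. The proof of Theorem~\ref{thm:ES} uses a bounded weight structure. Levy and Sosnilo \cite{LS} have replaced it by the more flexible notion of a $c$-structure, and so cover many more stacks. Either structure forces all mapping spectra to be bounded below. But if $p$ divides $|G|$, then the endomorphism spectrum of the unit of $\Perf_{BG}$, which computes $H^*(G,k)$, is unbounded below. So these methods leave the following question open.

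\begin{quest}\label{quest:main}
Let a finite group $G$ of order divisible by $p$ act on a singular scheme $X$ of characteristic $p$. How much of the $p$-adic $K$-theory of $[X/G]$ is seen by the cyclotomic trace? In other words, how large is the $p$-completion of
\[
\Kinv:=\Fib(K\to\TC)
\]
on $\Perf_{[X/G]}$?
\end{quest}

For the trivial group, Clausen, Mathew and Morrow \cite{CMM} show that $\Kinv/p$ vanishes in high degrees. This is a $p$-adic form of the Lichtenbaum--Quillen conjecture, and it is the model for our answer. Here are two situations to keep in mind.

\begin{enumerate}
\item If $G$ acts trivially on $\Spec R$, then $K^G(R)=K(\Fun(BG,\Perf_R))$ is the Swan theory of $R$. It is built from all representations of $G$ on projective $R$-modules, not only from projective $R[G]$-modules.
\item If $G$ acts on a smooth variety with wild ramification, one wants to understand the invariant divisors, such as the fibers of an invariant function, together with their infinitesimal neighborhoods.
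\end{enumerate}

Both are instances of the next definition, the first when $R$ is a local complete intersection. From now on $k$ is a perfect field of characteristic $p>0$.

\begin{defn}\label{def:ci}
Let $G$ be a finite group. An {\bf equivariant complete intersection} is the derived zero locus $X$ of an invariant section of an equivariant vector bundle on a quasi-projective $G$-scheme $Y$ over $k$, where $Y$ is smooth at every geometric point whose stabilizer has order divisible by $p$.
\end{defn}

If the section is regular, then $X$ is its ordinary zero scheme. If $p$ does not divide $|G|$, then every quasi-projective $G$-scheme qualifies.

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:intro}
Let $G$ be any finite group and let $X$ be an equivariant complete intersection. Then there is an integer $N$ such that
\begin{enumerate}
\item the cyclotomic trace $K^G_n(X;\bbZ_p)\to\TC^G_n(X;\bbZ_p)$ is an isomorphism for $n>N$;
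\item $K^G_n(X)=0$ for $n<-N$.
\end{enumerate}
\end{thm}

In particular the DGM theorem survives in a range.

\begin{cor}[See Corollary~\ref{cor:dgm}]
Let $G$ be any finite group and let $X'\to X$ be an equivariant nilpotent immersion of equivariant complete intersections. Then the trace
\[
K^G_n(X,X';\bbZ_p)\to\TC^G_n(X,X';\bbZ_p)
\]
on relative groups is an isomorphism for all large $n$.
\end{cor}

In the first of the two situations above we obtain:

\begin{cor}[See Corollary~\ref{cor:swan}]
Let $R$ be a finitely generated $k$-algebra which is a local complete intersection, and let $G$ be any finite group. Then the cyclotomic trace of $\Fun(BG,\Perf_R)$ is a $p$-adic equivalence in high degrees.
\end{cor}

Part (2) of Theorem~\ref{thm:intro} is a qualitative form of Weibel's conjecture. The sharp form is known for schemes \cite{KST} and for stacks with nice stabilizers \cite{HK,BKRS}. Those results do not allow wild stabilizers.

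\subsection{Other results and the method}
The proof rests on two results of independent interest. The first concerns noncommutative rings. In dimension zero, its statement about the trace for $\Perf(\Lambda)$ is due to Hesselholt and Madsen \cite{HM}.

\begin{thm}[See Proposition~\ref{prop:germs}]\label{thm:intro-orders}
Let $\Lambda$ be a $k$-algebra which is a finite module over a finitely generated central subalgebra. Then both conclusions of Theorem~\ref{thm:intro} hold for the $\infty$-categories $\Perf(\Lambda)$, $\D^b(\mathrm{mod}\,\Lambda)$ and $\D^b(\mathrm{mod}\,\Lambda)/\Perf(\Lambda)$.
\end{thm}

The second, Theorem~\ref{thm:structure}, is valid in all degrees and for every localizing invariant. It exhibits $E^G(X)$ as a retract of a pullback whose three terms come from perfect and coherent modules over sheaves of such algebras. The idea is to write $G$ as the quotient of a torsion-free group $\Gamma$ by a permutation lattice $L$. Then $k[G]$ is cut out of the regular ring $k[\Gamma]$ by the equations $x-1$, for $x$ in a basis of $L$. We combine these equations and those of $X$ into a single equation. Along the singular locus of the resulting hypersurface, the finite cohomological dimension of $\Gamma$ makes every equivariant perfect complex behave like a complex of projective modules.

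Several ingredients are borrowed. That every finite group is the holonomy group of a flat manifold is a theorem of Auslander and Kuranishi \cite{AK}. The passage from a complete intersection to a hypersurface is Orlov's \cite{Orl}. Its use in modular representation theory goes back to Eisenbud \cite{Eis}, and Negron and Pevtsova \cite{NP} use noncommutative hypersurfaces to study Hopf algebras. Lemma~\ref{lem:maranda} is a functorial version of Maranda's argument on integral representations \cite{Mar}. The idea that smoothness controls the cyclotomic Frobenius comes from Kaledin \cite{Kal} and Mathew \cite{Mat}; see also Mao \cite{Mao}.

\subsection{What is not proved}
Our answer to Question~\ref{quest:main} is not complete. We do not treat arbitrary singularities along the wild locus, wild stabilizers of positive dimension, or mixed characteristic. We do not compute $N$, and we do not claim that the DGM square is cartesian in low degrees. The other main problem raised in \cite{ES}, Blanc's lattice conjecture, is not addressed here.

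\subsection{Conventions}
\begin{enumerate}
\item Gradings are homological. A spectrum is {\bf bounded above} if its homotopy groups vanish in all sufficiently high degrees.
\item Localizing invariants are applied after idempotent completion and need not commute with filtered colimits. $K$ is nonconnective $K$-theory, and $\TC$ is defined as in \cite{NS}.
\item Classical schemes are separated and of finite type over $k$. Modules are right modules unless stated otherwise, and functors are derived.
\item For a noetherian ring $\Lambda$ we write $\Coh(\Lambda)=\D^b(\mathrm{mod}\,\Lambda)$ and $\Sing(\Lambda)=\Coh(\Lambda)/\Perf(\Lambda)$.
\end{enumerate}

\section{On orders over a perfect field}\label{sec:orders}

In this section we prove Theorem~\ref{thm:intro-orders}, in a form which is uniform enough to pass to germs along a closed subset.

\subsection{Trace-bounded $\infty$-categories}

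\begin{defn}
A small stable $\infty$-category $\sC$ is {\bf trace-bounded} if there is an integer $N$ with
\[
\pi_n(\Kinv(\sC)/p)=0\quad(n>N),\qquad K_n(\sC)=0\quad(n<-N).
\]
A family of $\infty$-categories is {\bf uniformly trace-bounded} if one $N$ works for all its members.
\end{defn}

\begin{defn}
An {\bf order} is a $k$-algebra which is a finite module over a finitely generated central subalgebra. No torsion-freeness is required.
\end{defn}

An order is noetherian, its center is finitely generated, and its quotients are orders. We will use the following known results. By a Milnor square we mean the pullback of two surjections of associative rings.

\begin{thm}\label{thm:known}\leavevmode
\begin{enumerate}
\item On associative rings, $\Kinv$ is invariant under quotients by nilpotent ideals and takes Milnor squares to cartesian squares \cite{DGM}, \cite[\S3]{LT}. In nonpositive degrees, the groups $K_n$ are also nil-invariant and have a Mayer--Vietoris sequence for Milnor squares \cite[Ch.~XII]{Bass}.
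\item If $S$ is a scheme of dimension at most $d$, then $\pi_n(\Kinv(S)/p)=0$ for $n>d+1$ \cite[\S1.2]{CMM}, and $K_n(S)=0$ for $n<-d$ \cite[Theorem B]{KST}.
\item If $S$ is smooth, then $K_n(S;\bbZ/p)=0$ for $n>\dim S$ \cite{GL}.
\item The functor $\TC/p$ commutes with filtered colimits of uniformly bounded below cyclotomic spectra \cite[Theorem 2.7]{CMM}.
\item For an order $\Lambda$, the $\infty$-category $\Coh(\Lambda)$ has a classical generator and is smooth over $k$. For a coherent algebra on a scheme, restriction to an open subscheme is a Verdier quotient on bounded coherent complexes \cite[Theorems B, C and D]{ELS}.
\end{enumerate}
\end{thm}

The first half of (2) is stated in \cite{CMM} for rings, and extends to schemes by Zariski descent.

\subsection{Topological cyclic homology of smooth algebras}

Recall that $\pi_*\THH(k)=k[\mu]$ with $|\mu|=2$. The class $\mu$ lifts to $\THH(k)^{hS^1}$, and the canonical map to $\THH(k)^{tS^1}$ takes this lift to a multiple of $p$. In particular $\can(\mu)=0$ in $\pi_2\THH(k)^{tC_p}$. The Frobenius $\THH(k)\to\THH(k)^{tC_p}$ has bounded above fiber. See \cite[\S IV.4]{NS} and \cite[\S6]{BMS}.

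\begin{prop}\label{prop:smooth}
Let $A$ be a smooth dg algebra over $k$ which is bounded above. Then $\TC(A)$ is bounded above.
\end{prop}

\begin{proof}
For a ring spectrum $B$ and a $B$-bimodule $P$, put
\[
\Phi(B,P)=\Fib\bigl(\THH(B;P)\to\THH(B;P^{\otimes_Bp})^{tC_p}\bigr).
\]
The map is the Frobenius with coefficients \cite[Theorem D]{KMN}. It is built from the Tate diagonal, is natural in the pair $(B,P)$, and is the cyclotomic Frobenius when $P=B$. The functor $\Phi(B,-)$ is exact, by the argument of \cite[Proposition III.1.1]{NS}.

We first show that $\Phi(k,V)$ is bounded above for every bounded above complex $V$ of $k$-vector spaces. Write $V=k\otimes V_0$, where $V_0$ is a sum of spheres of dimension at most $b$, and let $V_\alpha$ run through the finite subsums of $V_0$. The spectra $\Phi(k,k\otimes V_\alpha)$ are finite sums of shifts of $\Phi(k,k)$, so they are uniformly bounded above. It is therefore enough to show that the cofiber $Q$ of
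\[
\colim_\alpha\,(\THH(k)\otimes V_\alpha^{\otimes p})^{tC_p}\to(\THH(k)\otimes V_0^{\otimes p})^{tC_p}
\]
is zero. Modulo $\mu$, the spectra inside the Tate construction become $k\otimes V_\alpha^{\otimes p}$, and these have no homotopy above degree $pb$. The Tate construction commutes with uniformly bounded above filtered colimits, so $Q/\mu=0$. But $Q$ is a module over $\THH(k)^{tC_p}$, in which $\mu$ vanishes. Hence $Q=0$.

Next consider the map of pairs $(k,A)\to(A,A\otimes_kA)$ given on bimodules by $a\mapsto a\otimes1$. By the cyclic invariance of $\THH$ \cite[Theorem E]{KMN}, it induces an equivalence
\[
\THH(k;A^{\otimes_kn})\to\THH(A;(A\otimes_kA)^{\otimes_An})
\]
for every $n\geq1$. So $\Phi(A,A\otimes_kA)\simeq\Phi(k,A)$ is bounded above. Since $A$ is smooth, the bimodule $A$ lies in the thick subcategory generated by $A\otimes_kA$. Hence $\Phi(A,A)$ is bounded above. For the same reason $\HH(A/k)$ is bounded above.

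Put $W=\THH(A)$. It is $p$-complete, we have $W/\mu\simeq\HH(A/k)$ equivariantly, and
\[
\TC(A)=\Fib\bigl(\varphi-\can\colon W^{hS^1}\to(W^{tC_p})^{hS^1}\bigr).
\]
Homotopy fixed points preserve boundedness above. So for large $n$, the map $\varphi$ is bijective on $\pi_n$, and so is $\mu\colon\pi_{n-2}W^{hS^1}\to\pi_nW^{hS^1}$. Write $\can(\mu)=p\tau$. Then $\can(\mu y)=p\tau\can(y)$. Thus, on $\pi_n$, we have $\varphi-\can=\varphi\circ(1-p\psi)$ for an endomorphism $\psi$ of $\pi_nW^{hS^1}$. This group is derived $p$-complete, so $1-p\psi$ is bijective.
\end{proof}

\subsection{Coherent modules over orders}

\begin{lem}\label{lem:G}
Let $\Lambda$ be an order. There is an integer $N$ such that, for every central $s\in\Lambda$, the spectrum $K(\Coh(\Lambda[1/s]))$ is connective and its mod $p$ homotopy groups vanish above degree $N$.
\end{lem}

\begin{proof}
Connectivity holds for every noetherian abelian category \cite{Sch}. For the upper bound, we may assume by noetherian induction that $\Lambda\neq0$ and that the lemma holds for all proper quotients of $\Lambda$. If $\Lambda$ has a nonzero nilpotent ideal, we conclude by d\'evissage.

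Otherwise the localization of $\Lambda$ at a minimal prime of its center is a central simple algebra. So there is a central $f\neq0$ such that $\Lambda[1/f]$ is an Azumaya algebra over a smooth domain. Localization and d\'evissage give a fiber sequence
\[
K(\Coh((\Lambda/f)[1/s]))\to K(\Coh(\Lambda[1/s]))\to K(\Lambda[1/sf]).
\]
The first term is handled by induction. The last is a summand of the $K$-theory of the associated Severi--Brauer scheme \cite[\S8]{Qui}. That scheme is smooth, of dimension bounded independently of $s$, so Theorem~\ref{thm:known}(3) applies.
\end{proof}

\subsection{Perfect modules over orders}

Here we also want to compare an order with a Severi--Brauer scheme. The difficulty is that a projective model of the latter is singular, so that pushing forward from it does not give perfect modules. The next two lemmas get around this.

\begin{lem}\label{lem:ann}
Let $\Lambda$ be a prime order with center $Z$. There is a nonzero $g\in Z$ such that $\Lambda[1/g]$ is an Azumaya algebra over $Z[1/g]$ and, for every $s\in Z$, multiplication by $g$ is nullhomotopic as an endomorphism of the quotient functor
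\[
q\colon\Coh(\Lambda[1/s])\to\Sing(\Lambda[1/s]).
\]
\end{lem}

\begin{proof}
The ring $Z$ is a domain and $k$ is perfect. So $Z$ is finite and generically separable over a polynomial subring $Z_0$ \cite[Theorem 4.2.2]{HS}. Choose $0\neq f\in Z_0$ such that $\Lambda[1/f]$ is projective and separable over $Z_0[1/f]$. Then $\Lambda[1/f]$ is Azumaya over its center.

Let $\Lambda^e=\Lambda\otimes_{Z_0}\Lambda^{\op}$ be the derived tensor product. It is bounded, with homotopy groups finite over $Z_0$. Hence $\Lambda$ is an almost perfect $\Lambda^e$-module, and maps from $\Lambda$ to a bounded module commute with inverting $f$. The multiplication $\Lambda^e\to\Lambda$ has a section after inverting $f$. So, for some power $g=f^a$ with $a\geq1$, the bimodule map $g\colon\Lambda\to\Lambda$ factors through $\Lambda^e$.

Consequently, for $P\in\Coh(\Lambda)$, the map $g\colon P\to P$ factors naturally through $P\otimes_{Z_0}\Lambda$. This module is perfect because $Z_0$ is regular. This proves the claim for $s=1$. The general case follows because $\Coh(\Lambda)\to\Coh(\Lambda[1/s])$ is a Verdier quotient, and precomposition with a Verdier quotient is fully faithful on functor categories.
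\end{proof}

\begin{constr}\label{constr:double}
Let $g$ be a central nonzerodivisor in a noetherian ring $\Lambda$. Put
\[
\tL=\Lambda[x]/(x(x-g^2))\cong\Lambda\times_{\Lambda/g^2}\Lambda.
\]
Let $\sT\subset\D(\tL)$ be the thick subcategory generated by the modules $P\otimes_\Lambda\tL$ with $P\in\Coh(\Lambda)$. It contains $\Perf(\tL)$. Base change along the two projections $\tL\to\Lambda$ gives functors
\[
r_1,r_2\colon\sT\to\Coh(\Lambda),
\]
which carry $\Perf(\tL)$ into $\Perf(\Lambda)$.
\end{constr}

\begin{lem}\label{lem:maranda}
In Construction~\ref{constr:double}, suppose that $g$ is nullhomotopic on $q\colon\Coh(\Lambda)\to\Sing(\Lambda)$. Let $E$ be a localizing invariant. If $y\in\pi_nE(\tL)$ maps to zero in $\pi_nE(\sT)$, then $r_1(y)=r_2(y)$ in $\pi_nE(\Lambda)$.
\end{lem}

\begin{proof}
We show that $qr_1\simeq qr_2$. All maps below are taken in $\Sing(\Lambda)$.

For $P\in\Coh(\Lambda)$, write $P/g^i=P\otimes_\Lambda\Lambda/g^i$. We have natural maps $\iota_i\colon P\to P/g^i$ and $\pi\colon P/g^2\to P/g$, with $\pi\iota_2=\iota_1$. The nullhomotopy of $g$ gives a natural retraction $\rho$ of $\iota_1$. The composite of $\pi$ with the boundary $P/g\to P[1]$ is $g$ times the boundary $P/g^2\to P[1]$, so it vanishes. Therefore $\pi$ factors through $\iota_1$, and
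\[
\iota_1\rho\pi=\pi.
\]

The two projections $\tL\to\Lambda$ agree modulo $g^2$. So for $P\in\sT$ there are natural equivalences $\alpha_i\colon r_1P/g^i\simeq r_2P/g^i$, for $i=1,2$, with $\alpha_1\pi=\pi\alpha_2$. Define a natural transformation $\theta=\rho\alpha_1\iota_1\colon qr_1\to qr_2$. In the homotopy category,
\[
\iota_1\theta=\iota_1\rho\alpha_1\pi\iota_2=\iota_1\rho\pi\alpha_2\iota_2=\pi\alpha_2\iota_2=\alpha_1\iota_1.
\]
Hence $(\rho\alpha_1^{-1}\iota_1)\theta=\rho\iota_1=\id$. By symmetry $\rho\alpha_1^{-1}\iota_1$ is also a right inverse, so $\theta$ is an equivalence.

Thus $r_1$ and $r_2$ induce equivalent functors $\sT/\Perf(\tL)\to\Sing(\Lambda)$. By hypothesis $y=\partial y'$ for some $y'\in\pi_{n+1}E(\sT/\Perf(\tL))$. Then $r_1(y)=\partial r_1(y')=\partial r_2(y')=r_2(y)$.
\end{proof}

\begin{thm}\label{thm:orders}
Let $\Lambda$ be an order. The $\infty$-categories $\Perf(\Lambda[1/s])$, for central $s\in\Lambda$, are uniformly trace-bounded.
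\end{thm}

\begin{proof}
Let $E$ be $\Kinv/p$ or $K$. Call a degree $n$ \emph{remote} if $n>N$ in the first case, and if $n<-N$ in the second. Here $N\geq1$ will be increased finitely many times, independently of $s$. By noetherian induction, assume that $\Lambda\neq0$ and that the theorem holds for all proper quotients of $\Lambda$.

If $\Lambda$ is not prime, choose nonzero ideals $I,J$ with $IJ=0$. Then $I\cap J$ has square zero and
\[
\Lambda/(I\cap J)=\Lambda/I\times_{\Lambda/(I+J)}\Lambda/J.
\]
We conclude by Theorem~\ref{thm:known}(1).

So let $\Lambda$ be prime with center $Z$. Choose $g$ as in Lemma~\ref{lem:ann}; it is a nonzerodivisor. Let $d$ be the degree of the Azumaya algebra $\Lambda[1/g]$. Let $S\to\Spec Z$ be the scheme of left $\Lambda\otimes\sO$-module quotients of $\Lambda\otimes\sO$ which are locally free of rank $d$ over $\sO$. It is closed in a Grassmannian, so it is projective over $Z$. Let $\sV$ be the universal quotient.

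Over $Z[1/g]$, the scheme $S$ is a Severi--Brauer scheme and $\Lambda\otimes\sO\cong\sE nd(\sV)$. Hence the map of $Z$-linear $\Lambda$-bimodules
\[
\Lambda\to\Lambda':=\RHom_S(\sV,\sV)
\]
is an equivalence after inverting $g$. Its cofiber is bounded, with finitely generated homotopy groups. So the cofiber is a finite extension of shifts of finitely generated $\Lambda/g$-bimodules $B_1,\dots,B_m$.

Now invert $s$ in all of this data, keeping the same notation. Put $\widetilde Z=Z[x]/(x(x-g^2))$ and $\widetilde S=S\times_Z\Spec\widetilde Z$, and form $\tL=\Lambda\otimes_Z\widetilde Z$ and $\sT$ as in Construction~\ref{constr:double}. We claim that the inclusion $\Perf(\tL)\subset\sT$ induces zero on $\pi_nE$ for remote $n$.

Consider the functors
\[
\Perf(\tL)\xrightarrow{-\otimes_{\tL}\widetilde\sV}\Perf(\widetilde S)\xrightarrow{\RHom(\widetilde\sV,-)}\sT,
\]
where $\widetilde\sV$ is the pullback of $\sV$. The second one does land in $\sT$: pullbacks from $S$ generate $\Perf(\widetilde S)$ as a thick subcategory, and $S$ is projective over $Z$. The composite is the tensor product with $\Lambda'\otimes_Z\widetilde Z$. It is zero on $\pi_nE$ for remote $n$ by Theorem~\ref{thm:known}(2), since the dimension of $\widetilde S$ is bounded independently of $s$.

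The tensor product with $B_i\otimes_Z\widetilde Z$ is a functor $\Perf(\tL)\to\sT$ which factors through $\Perf(\tL/g)$. We have $\tL/g=(\Lambda/g)[x]/(x^2)$. So this functor is also zero on $\pi_nE$ for remote $n$, by nil-invariance and induction. The claim follows by additivity.

By Lemma~\ref{lem:maranda}, the two maps $r_1,r_2\colon\pi_nE(\tL)\to\pi_nE(\Lambda)$ agree for remote $n$. On the other hand, the sequence
\[
\pi_nE(\tL)\xrightarrow{(r_1,r_2)}\pi_nE(\Lambda)\oplus\pi_nE(\Lambda)\to\pi_nE(\Lambda/g^2)
\]
is exact, and its last term vanishes by induction. So $(r_1,r_2)$ is surjective and has image in the diagonal. This forces $\pi_nE(\Lambda)=0$.
\end{proof}

\subsection{Germs along a closed subset}

Let $M$ be a scheme and $\sA$ a coherent $\sO_M$-algebra. For an open $U\subset M$, write $\Coh(U,\sA)$ for the bounded coherent complexes of $\sA|_U$-modules. Write $\Perf(U,\sA)$ for the full subcategory of those which are locally perfect over $\sA$. These are the compact objects among quasi-coherent complexes, so the localization theorem of Thomason and Trobaugh \cite{TT} applies to them. For a closed subset $\Sigma\subset M$, define the $\infty$-categories of {\bf germs}
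\[
\Perf(\sA)_\Sigma=\colim_{U\supset\Sigma}\Perf(U,\sA),\qquad\Coh(\sA)_\Sigma=\colim_{U\supset\Sigma}\Coh(U,\sA).
\]
The first is a full subcategory of the second.

\begin{prop}\label{prop:germs}
The $\infty$-categories $\Perf(\sA)_\Sigma$ and $\Coh(\sA)_\Sigma$ are trace-bounded, and hence so is their Verdier quotient. Taking $\Sigma=M$, the same holds for $\Perf(M,\sA)$ and $\Coh(M,\sA)$.
\end{prop}

\begin{proof}
For an open $W\subset M$, form the same colimits with $U\cap W$ in place of $U$. A cover of $W$ by two opens gives a square of localizations with equivalent kernels, and filtered colimits preserve such squares. So every localizing invariant of these $\infty$-categories satisfies Zariski descent in $W$. Using a finite affine cover of $M$, it is enough to treat an affine $W$. Put $\Lambda=\sA(W)$ and $d=\dim W$.

By Kronecker's theorem, each $U\cap W$ is a union of $d+1$ principal opens. So any localizing invariant of $\Perf(U\cap W,\sA)$ is a limit, over a punctured $(d+1)$-cube, of its values on rings $\Lambda[1/s]$. The same holds for $\Coh$.

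By Theorem~\ref{thm:orders}, the $\Perf(U\cap W,\sA)$ are therefore uniformly trace-bounded. Their $\THH$ is $(-d)$-connective. Since $K$ and $\THH$ commute with filtered colimits, Theorem~\ref{thm:known}(4) shows that the colimit is trace-bounded.

Let $\sC=\colim_U\Coh(U\cap W,\sA)$. In the same way, Lemma~\ref{lem:G} shows that $K(\sC)$ is bounded below and that $K(\sC)/p$ is bounded above. It remains to bound $\TC(\sC)$ above. By Theorem~\ref{thm:known}(5), $\sC$ is a Verdier quotient of $\Coh(\Lambda)$, which has a generator $P$ with smooth endomorphism algebra $A$. Let $A'$ be the endomorphism algebra of $P$ in $\sC$. Then $A'\otimes_AA'\simeq A'$, so the diagonal bimodule of $A'$ is induced from that of $A$, and $A'$ is smooth. Moreover
\[
A'=\colim_UR\Gamma(U\cap W,\RHom_\Lambda(P,P)^\sim)
\]
is bounded above, because $P$ is bounded. Now apply Proposition~\ref{prop:smooth}.
\end{proof}

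\section{Crystallographic twists of $G$-schemes}\label{sec:twist}

In this section we relate equivariant complete intersections to the $\infty$-categories of Section~\ref{sec:orders}. Fix a finite group $G$.

\subsection{The definition of the twist}

Let $\Omega$ be the disjoint union of the $G$-sets $G/C$, where $C$ runs through all cyclic subgroups of $G$, including the trivial one. Put $L=\bbZ[\Omega]$.

\begin{lem}\label{lem:gamma}
There is an extension $1\to L\to\Gamma\to G\to1$ with $\Gamma$ torsion-free. The group $\Gamma$ has finite cohomological dimension.
\end{lem}

\begin{proof}
Shapiro's lemma gives $H^2(G,L)\cong\bigoplus_CH^2(C,\bbZ)$. Take the class whose component at each $C$ is a generator of $H^2(C,\bbZ)\cong\bbZ/|C|$. Restricting this class to $C$, and projecting $L$ to the coordinate of the identity coset in $G/C$, returns that generator. So the extension does not split over any nontrivial cyclic subgroup. A nontrivial torsion element of $\Gamma$ would give such a splitting. The last claim is Serre's theorem \cite[Theorem VIII.3.1]{Bro}.
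\end{proof}

\begin{constr}
Let $T=\Spec k[L]$. This is a torus whose coordinates $x_\omega$, for $\omega\in\Omega$, are permuted by $G$. A cocycle $c\colon G\times G\to L\subset k[L]^\times$ for $\Gamma$ defines a $\mathbb{G}_m$-gerbe on $[T/G]$.

Let $S$ be a derived $G$-scheme with an equivariant map to $T$. We write $\D(S,c)$ for the $\infty$-category of quasi-coherent complexes on $[S/G]$ twisted by this gerbe. We write $\Perf(S,c)$ and $\Coh(S,c)$ for the objects whose underlying complex on $S$ is perfect, respectively bounded and coherent.
\end{constr}

Pullback and pushforward along equivariant maps over $T$ are computed on underlying complexes. We will use three descriptions of these $\infty$-categories.
\begin{enumerate}
\item If $S\to T$ factors through the origin $1\in T$, the cocycle becomes trivial, so $\Perf(S,c)=\Perf_{[S/G]}$.
\item If $S=\Spec R$ is classical, then $\D(S,c)$ is the derived $\infty$-category of the crossed product $R*_cG$.
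\item If $S=\Spec R\times T$, this crossed product is $R[L]*_cG=R\rtimes\Gamma$, the skew group ring for the action of $\Gamma$ on $R$ through $G$.
\end{enumerate}

\subsection{From complete intersections to hypersurfaces}

Let $X$ be the derived zero locus of a section $s$ of a bundle $\sE$ on $Y$, as in Definition~\ref{def:ci}. Working on invariant open and closed subschemes of $Y$, we may assume that $\sE$ has constant rank.

\begin{constr}\label{constr:H}
On $B=Y\times T$, consider the equivariant bundle $\sF=\sE\oplus\sO^\Omega$, of rank $r$, and its invariant section
\[
u=\bigl(s,(x_\omega-1)_{\omega\in\Omega}\bigr).
\]
The derived zero locus of $u$ is $X\times\{1\}$. Let $\bbP\to B$ be the projective bundle of rank one quotients of $\sF$, with its sequence
\[
0\to\sK\to\sF\to\sO(1)\to0,\qquad\sK=\Omega^1_{\bbP/B}(1).
\]
Let $\bar s$ and $t_\omega$ be the images in $\sO(1)$ of $s$ and of the basis vectors of $\sO^\Omega$. We define $H\subset\bbP$ as the zero scheme of the image of $u$, which is
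\[
w=\bar s+\sum_{\omega\in\Omega}t_\omega(x_\omega-1).
\]
The fibers of $\bbP\to Y$ are integral and $w$ is nonzero on each of them. So $H$ is an effective Cartier divisor. It is a quasi-projective $G$-scheme over $T$.
\end{constr}

The next lemma is the twisted version of a construction of Orlov \cite{Orl}.

\begin{lem}\label{lem:cayley}
The $\infty$-category $\Perf_{[X/G]}$ is a retract of $\Perf(H,c)$.
\end{lem}

\begin{proof}
On $H$, the section $u$ comes from a section of $\sK$. The derived zero locus of the latter is the projective bundle $\bbP_X=\bbP\times_BX$. Let $j\colon\bbP_X\to H$ and $\varpi\colon\bbP_X\to X$ be the natural maps. The functor
\[
j_*\varpi^*\colon\D(X,c)\to\D(H,c)
\]
has right adjoint $\varpi_*j^!$, where $j^!=j^*\otimes\det\sK[1-r]$. Both functors preserve perfect complexes. Since $\Perf(X,c)=\Perf_{[X/G]}$, it suffices to show that the unit is an equivalence on perfect complexes.

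This can be checked after forgetting the group action, locally on $B$, and on the object $\sO_X$. By the Koszul resolution, $j_*j^!j_*\sO$ has a finite filtration with graded pieces $j_*\bigwedge^i\sK[-i]$ for $0\leq i\leq r-1$. The unit is a section of the projection to the piece with $i=0$. We have $\varpi_*\sO=\sO_X$. For $0<i\leq r-1$ we have $\varpi_*\bigwedge^i\sK=\varpi_*\Omega^i(i)=0$. The lemma follows.
\end{proof}

\subsection{Perfect complexes on the hypersurface}

Let $H_1\subset H$ be the closed subscheme where all the $t_\omega$ vanish. On this locus the equation $w$ does not involve the $x_\omega$. So
\[
H_1=H_0\times T,
\]
where $H_0$ is the zero scheme of $\bar s$ in the projective bundle of $\sE$. Let $H_2\subset H$ be the preimage of the non-smooth locus of $Y$. Since $\partial w/\partial x_\omega=t_\omega$, the scheme $H$ is smooth over $k$ outside $H_1\cup H_2$.

Let $M=H/G$ be the quotient scheme and let $\Sigma\subset M$ be the image of $H_1\cup H_2$. The crossed product $\sA=\sO_H*_cG$ is a coherent $\sO_M$-algebra, and $\Coh(H,c)=\Coh(M,\sA)$.

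In general an object of $\Perf(H,c)$ is not perfect over $\sA$. The purpose of the twist is that it becomes so near $\Sigma$.

\begin{prop}\label{prop:key}
An object $\sM\in\Coh(M,\sA)$ lies in $\Perf(H,c)$ if and only if it is perfect over $\sA$ on an open neighborhood of $\Sigma$.
\end{prop}

\begin{proof}
Suppose that $\sM$ is perfect over $\sA$ near $\Sigma$. As $\sA$ is free over $\sO_H$, the underlying complex is perfect near $H_1\cup H_2$. It is perfect elsewhere because $H$ is smooth there.

Conversely, let $\sM\in\Perf(H,c)$ and let $m\in\Sigma$ be a closed point. The ring $\sA_m$ is finite over a noetherian local ring. Let $Q$ be its quotient by the Jacobson radical. It suffices to show that $\RHom_\sA(\sM,Q)$ is bounded. Indeed, a high syzygy of $\sM$ is then projective at $m$, and hence on a neighborhood of $m$.

Let $O\subset H$ be the reduced orbit over $m$. Its ideal generates a two-sided ideal of $\sA_m$ which is nilpotent modulo the maximal ideal of $\sO_{M,m}$. This ideal lies in the radical, so $Q$ is pushed forward from $O$. By adjunction, we may compute $\RHom_\sA(\sM,Q)$ after pulling $\sM$ back to any invariant locally closed subscheme containing $O$. There are two cases.

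Suppose that $O\subset H_2$. By the hypothesis on $Y$, the stabilizers of the geometric points of $O$ have order prime to $p$. So $\sO(O)$ has an element of $G$-trace one, and $\sO(O)*_cG$ is semisimple by Maschke's argument. The pullback of $\sM$ to $O$ is bounded, and the claim follows.

Suppose that $O\subset H_1=H_0\times T$. Choose an invariant affine open $\Spec R\subset H_0$ containing the image of $O$. The pullback $P$ of $\sM$ to $\Spec R\times T$ is a complex of $R\rtimes\Gamma$-modules which is perfect over $R[L]$. In particular it has finite projective dimension over $R$. Hence $\RHom_R(P,Q)$ is bounded. By Lemma~\ref{lem:gamma}, so is
\[
\RHom_\sA(\sM,Q)\simeq\RHom_{R\rtimes\Gamma}(P,Q)\simeq\RHom_R(P,Q)^{h\Gamma}.\qedhere
\]
\end{proof}

\section{The comparison theorem for wild stacks and applications}

\subsection{Localizing invariants of equivariant complete intersections}

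We keep the notation of Section~\ref{sec:twist}.

\begin{thm}\label{thm:structure}
For every localizing invariant $E$, the spectrum $E^G(X)$ is a retract of $E(\Perf(H,c))$, and the square
\[
\begin{tikzcd}
E(\Perf(H,c))\ar{r}\ar{d}&E(\Coh(M,\sA))\ar{d}\\
E(\Perf(\sA)_\Sigma)\ar{r}&E(\Coh(\sA)_\Sigma)
\end{tikzcd}
\]
is cartesian.
\end{thm}

\begin{proof}
The first claim is Lemma~\ref{lem:cayley}. By Theorem~\ref{thm:known}(5) and passage to the colimit, $\Coh(M,\sA)\to\Coh(\sA)_\Sigma$ is a Verdier quotient. Its kernel $\sN$ consists of the objects whose support does not meet $\Sigma$.

Proposition~\ref{prop:key} says that $\Perf(H,c)$ is the preimage of the full subcategory $\Perf(\sA)_\Sigma$. So $\Perf(H,c)\to\Perf(\sA)_\Sigma$ is also a Verdier quotient with kernel $\sN$. Both vertical maps therefore have fiber $E(\sN)$, compatibly.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a finite group and let $X$ be an equivariant complete intersection. Then $\Perf_{[X/G]}$ is trace-bounded. In particular $K^G_n(X;\bbZ_p)\to\TC^G_n(X;\bbZ_p)$ is an isomorphism for all large $n$.
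\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:structure} to $\Kinv/p$ and to $K$. By Proposition~\ref{prop:germs}, the three corners other than $\Perf(H,c)$ are trace-bounded. Boundedness above and boundedness below both pass to pullbacks and retracts. This proves the first claim.

The homotopy groups of the $p$-completion of $\Kinv$ are derived $p$-complete. In high degrees they vanish modulo $p$, so they vanish. This proves the second claim.
\end{proof}

\subsection{Specializations of the theorem}

For an equivariant map $X'\to X$, write $E^G(X,X')$ for the fiber of $E^G(X)\to E^G(X')$.

\begin{cor}\label{cor:dgm}
Let $X'\to X$ be an equivariant map of equivariant complete intersections, for instance a nilpotent immersion. Then
\[
K^G_n(X,X';\bbZ_p)\to\TC^G_n(X,X';\bbZ_p)
\]
is an isomorphism for all large $n$.
\end{cor}

\begin{proof}
The fiber of the trace on relative spectra is the fiber of a map between two spectra whose $p$-completions are bounded above, by Theorem~\ref{thm:main}.
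\end{proof}

\begin{exam}
Let $G$ act on a smooth quasi-projective variety, with arbitrary ramification, and let $D$ be an invariant effective divisor. Each thickening $mD$ is the zero locus of the canonical section of $\sO(mD)$. So Corollary~\ref{cor:dgm} applies to $D\subset mD$ for every $m\geq1$.
\end{exam}

\begin{cor}\label{cor:swan}
Let $R$ be a finitely generated $k$-algebra which is a local complete intersection, and let $G$ be a finite group. Then $\Fun(BG,\Perf_R)$ is trace-bounded.
\end{cor}

\begin{proof}
Write $R=A/I$ with $A$ a polynomial ring. Then $I/I^2$ is projective over $R$. After replacing $\Spec A$ by an affine \'etale neighborhood $Y$ of $\Spec R$, this module lifts to a finitely generated projective $A$-module $P$ \cite[Tag 07M5]{Stacks}. Lift the map $P\to I/I^2$ to a map $P\to I$. After shrinking $Y$ around $\Spec R$, the lift is surjective. It is then a regular section of $P^\vee$ with zero scheme $\Spec R$. Let $G$ act trivially on all of this data and apply Theorem~\ref{thm:main}.
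\end{proof}

\begin{rem}
For singular $X$, the groups compared in Theorem~\ref{thm:main} need not vanish in high degrees. For the trivial action on $R=k[x]/(x^2)$, the spectrum $K^G(R)$ contains $K(R)$ as a retract, and the $p$-adic $K$-groups of $R$ are nonzero in all positive odd degrees \cite{HM2}.
\end{rem}

\begin{rem}
The complete intersection hypothesis is used to confine the singularities of $H$ near wild points to the locus $H_1$, on which the twisted structure sheaf is a skew group ring of $\Gamma$. We do not know whether Theorem~\ref{thm:main} holds for every quasi-projective $G$-scheme.
\end{rem}

\end{document}
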